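# A short proof of the Adem–Pan theorem on the cohomology of $\mathbb Z^n\rtimes G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adem and Pan computed the integral cohomology of $M\rtimes G$ when $G$ is finite and the lattice $M$ is, over each Sylow subgroup, a direct sum of lattices of rank at most two. We prove their theorem using one explicit 2-cocycle, a tensor product and an average. The proof needs no classification of finite subgroups of $GL_2(\mathbb Z)$, no compatible actions and no spectral sequence.

## 1. Introduction

A *$G$-lattice* is a $\mathbb ZG$-module that is free of finite rank over $\mathbb Z$. We regard $G$-modules as modules over $M\rtimes G$ through the projection to $G$.

**Theorem 1.** *Let $G$ be a group and $M$ a $G$-lattice. Let $P_1,\dots,P_r$ be subgroups of finite index in $G$ whose indices have greatest common divisor $1$. Suppose that, for each $s$, the lattice $M$ is a direct sum of $P_s$-lattices of rank at most two. Then for every $G$-module $A$ and every $k\ge 0$,*

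$$H^k(M\rtimes G,A)\;\cong\;\bigoplus_{i+j=k}H^i\bigl(G,H^j(M,A)\bigr).\tag{1}$$

The main theorem of Adem and Pan [AP, Theorems 1.1 and 3.4] is the case where $G$ is finite, the $P_s$ are its Sylow subgroups, and $A=\mathbb Z$.

### Previous work

Adem and Pan use Brady's method of *compatible actions*, which lifts the action on $M$ to the Koszul resolution of $M$. They list the finite $p$-subgroups of $GL_2(\mathbb Z)$ and their faithful indecomposable lattices of rank at most two. For each of seven cases they construct operators on the resolution, which must be checked against the group relations. They then pass from the Sylow subgroups to $G$ through the Lyndon–Hochschild–Serre spectral sequence, where both differentials and extension problems must be considered.

Adem, Ge, Pan and Petrosyan [AGPP] streamlined the method by showing that the action need only be constructed in degree one. They also proved (1), with $A=\mathbb Z$, for all lattices when $|G|$ is square-free. With their improvement, the original argument is the simplest complete proof that I know in the literature. It still goes through the list of cases.

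Other methods give parts of the theorem.

- Charlap and Vasquez [CV] and Sah [S] introduced characteristic classes that control the differentials. Sah showed that the obstruction vanishes in rank two; see [Dem, §4]. Petrosyan [P] proved a formula for direct sums. Together these results give the vanishing of the differentials. To obtain (1), however, [P, Corollary 4.2] assumes that there are no extension problems.
- Gomi [G, Lemma 4.4] uses an equivariant stable splitting of the 2-torus. It applies to point groups with no element of order three.
- Petrov and Skorobogatov [PS], working with Galois modules, identify the first obstruction with an explicit 2-extension. Their Lemma 1.10(i) makes it vanish in rank two, using the $GL_2(\mathbb F_2)$-invariant quadratic form on $\mathbb F_2^2$.

The rank bound cannot be raised to three. Langer and Lück [LL, Theorem 0.6] found a nonzero differential for $G=\mathbb Z/4$ acting on a sum of two lattices of rank three.

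### What is new

The contribution is the proof in Section 2. In place of a group action on a small resolution, we construct an equivariant chain map to homology. The conditions on such a map are linear, which gives two simplifications.

1. One formula, (2) below, works for all of $GL_2(\mathbb Z)$. It replaces the classification and the seven constructions.
2. The maps can be averaged. The passage from Sylow subgroups to $G$ becomes formula (3), and no differentials or extension problems arise.

Infinite groups $G$ and arbitrary coefficients $A$ need no further argument.

Several ingredients are borrowed. Extending the identity class of $H_j(M)$ to the semidirect product is the idea behind [CV] and [S]. Proving degeneration by splitting a complex goes back at least to Deligne [Del]. The function $q$ in Step 1 is, modulo 2, the quadratic form used in [PS]. Step 2 parallels [AP, Lemma 2.4]. No result of these papers is used in the proof.

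### Standard facts used

Besides the bar resolution and the Künneth and universal coefficient theorems, Section 2 uses two textbook facts.

**(A)** For a free abelian group $M$ there is a natural isomorphism $H_*(M,\mathbb Z)\cong\Lambda^*M$. The element $a_1\wedge\dots\wedge a_j$ is represented by the bar cycle $\sum_\sigma\operatorname{sgn}(\sigma)[a_{\sigma(1)}|\cdots|a_{\sigma(j)}]$ [B, V.5–V.6].

**(B)** Two non-negative complexes of projective modules that admit quasi-isomorphisms to the same complex are chain homotopy equivalent [B, I.8.4–I.8.5].

## 2. Proof of Theorem 1

Write $\Gamma=M\rtimes G$, with product $(a,g)(b,h)=(a+gb,gh)$. Let $F$ be a free resolution of $\mathbb Z$ over $\mathbb Z\Gamma$, and let $C=F_M$ be its complex of $M$-coinvariants. Then $C$ is a complex of free $\mathbb ZG$-modules, and
$$\operatorname{Hom}_G(C,A)=\operatorname{Hom}_\Gamma(F,A)$$
computes $H^*(\Gamma,A)$. Since $F$ is also free over $\mathbb ZM$, the homology of $C$ is $H=H_*(M,\mathbb Z)=\Lambda^*M$ with its natural $G$-action. We regard $H$ as a complex with zero differential.

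A *splitting for $M$ over $G$* is a $G$-linear chain map $f\colon C\to H$ that sends every cycle to its homology class. Its existence does not depend on $F$, because any two free resolutions are homotopy equivalent. Steps 1–3 construct a splitting, and Step 4 deduces (1).

### Step 1. A lattice of rank at most two has a splitting over any group

Take $F$ to be the bar resolution. A $G$-linear chain map $C\to H$ is then a family of cocycles $f_j\colon\Gamma^j\to\Lambda^jM$. By (A), we need cocycles that take the values $1$, $a$ and $a\wedge b$ on the cycles $[\,]$, $[a]$ and $[a|b]-[b|a]$, for $a,b\in M$.

Put $f_0=1$ and $f_1(a,g)=a$. The product rule in $\Gamma$ says that $f_1$ is a cocycle. This suffices in rank at most one, so assume that $\Lambda^2M=\mathbb Z\omega$ is infinite cyclic.

For $\gamma=(a,g)$ and $\gamma'=(b,h)$, define
$$w(\gamma,\gamma')=a\wedge gb,\qquad q(\gamma)=\begin{cases}0&\text{if }a\in 2M,\\ \omega&\text{if }a\notin 2M.\end{cases}$$
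The cochain $w$ is the cup square of $f_1$, so it is a cocycle. The coboundary of $q$ is
$$\delta q(\gamma,\gamma')=g\,q(\gamma')-q(\gamma\gamma')+q(\gamma).$$
Since $g\omega=\pm\omega$ and $g$ preserves $2M$, the coefficient of $\omega$ in this expression counts, modulo 2, how many of the three vectors
$$gb,\qquad a+gb,\qquad a$$
are nonzero in $M/2M\cong\mathbb F_2^2$. That number is $3$ if $a$ and $gb$ are linearly independent modulo 2, and it is $0$ or $2$ otherwise. So it is odd exactly when $a\wedge gb$ is an odd multiple of $\omega$. Therefore

$$f_2=\tfrac12\,(w+\delta q)\tag{2}$$

takes values in $\Lambda^2M$. It is a cocycle, because $2f_2$ is one and $\Lambda^2M$ is torsion-free. On the cycle $[a|b]-[b|a]$, the coboundary $\delta q$ vanishes and $w$ takes the value $2\,a\wedge b$. Hence $f_2$ takes the value $a\wedge b$, as required.

### Step 2. Direct sums

Let $M=M'\oplus M''$ as $G$-lattices, and let $f'\colon C'\to H'$ and $f''\colon C''\to H''$ be splittings for the summands. The group $\Gamma$ embeds in $\Gamma'\times\Gamma''$, with $G$ embedded diagonally, so we may take $F=F'\otimes F''$. Then $C=C'\otimes C''$ with the diagonal $G$-action. The Künneth theorem identifies $H$ with $H'\otimes H''$, sending the class of a product of cycles $z'\otimes z''$ to $[z']\otimes[z'']$. Thus $f'\otimes f''$ is a splitting for $M$.

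### Step 3. Averaging

Now assume the hypothesis of Theorem 1. The resolution $F$ is also free over each subgroup $M\rtimes P_s$. So Steps 1 and 2 give $P_s$-linear splittings $f^{(s)}\colon C\to H$, all on the same complex $C$. Choose integers $n_s$ with $\sum_s n_s[G:P_s]=1$, and put

$$f=\sum_s n_s\sum_{gP_s\in G/P_s} g\,f^{(s)}g^{-1}.\tag{3}$$

Each map $gf^{(s)}g^{-1}$ depends only on the coset $gP_s$, and it is a chain map sending every cycle to its class. Conjugation by an element of $G$ permutes the terms of each inner sum, so $f$ is $G$-linear. The coefficients in (3) add up to $1$, so $f$ is a splitting over $G$.

### Step 4. A splitting gives (1)

Let $E$ be a free resolution of $\mathbb Z$ over $\mathbb ZG$. Since $H_j$ is free abelian, $E\otimes H_j$ with the diagonal action is a free resolution of $H_j$. Thus
$$C\xrightarrow{\ f\ }H\longleftarrow E\otimes H$$
are quasi-isomorphisms from non-negative complexes of free $\mathbb ZG$-modules. By (B), $C$ is homotopy equivalent over $\mathbb ZG$ to $E\otimes H$. The latter is the direct sum of the complexes $E\otimes H_j$, shifted up by $j$. Applying $\operatorname{Hom}_G(-,A)$ and taking cohomology gives
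$$H^k(\Gamma,A)\cong\bigoplus_j H^{k-j}\operatorname{Hom}_G(E\otimes H_j,A)=\bigoplus_j H^{k-j}\bigl(G,\operatorname{Hom}(H_j,A)\bigr).$$
Finally, $\operatorname{Hom}(H_j,A)\cong H^j(M,A)$ as $G$-modules, by the universal coefficient theorem. This proves Theorem 1. ∎

**Remark.** The collapse of the spectral sequence, as stated in [AP], also follows. The Lyndon–Hochschild–Serre spectral sequence is that of the double complex $\operatorname{Hom}_G(E,\operatorname{Hom}(C,A))$. From $E_2$ onward, $f$ identifies it with the spectral sequence of $\operatorname{Hom}_G(E,\operatorname{Hom}(H,A))$. This double complex is the direct sum of its rows, so there are no higher differentials and no extension problems.

## 3. A complement: summands of rank at most $p$

This section is not needed for Theorem 1. It shows that the same method proves the theorems of [AP] and [AGPP] together.

**Theorem 2.** *Let $G$ be finite and $M$ a $G$-lattice. Suppose that, for each prime $p$ dividing $|G|$, the module $M\otimes\mathbb Z_{(p)}$ is a direct sum of submodules of rank at most $p$ over a Sylow $p$-subgroup. Then (1) holds for every $G$-module $A$.*

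Every $\mathbb Z_{(p)}[\mathbb Z/p]$-lattice is a direct sum of lattices of ranks $1$, $p-1$ and $p$, by the Diederichsen–Reiner classification [R]. So the hypothesis always holds when $|G|$ is square-free, and we recover [AGPP, Corollary 4.2].

*Proof.* Let $I(M,G)$ be the set of integers $d$ for which some $G$-linear chain map $C\to H$ induces multiplication by $d$ on homology. This set is an ideal of $\mathbb Z$, and by Step 4 it suffices to show that it contains $1$. Since $H$ has zero differential, such a map may be constructed one degree at a time. Writing $n$ for the rank of $M$, we claim:

- **(a)** $I(M',G)\,I(M'',G)\subseteq I(M'\oplus M'',G)$.
- **(b)** $[G:P]\,I(M,P)\subseteq I(M,G)$ for every subgroup $P$.
- **(c)** $m^nI(L,G)\subseteq I(M,G)$ for every $G$-sublattice $L\subseteq M$ of finite index $m$.
- **(d)** $(n-1)!\in I(M,G)$ if $n\ge1$.

The tensor product of Step 2 proves (a), and the inner sum in (3) proves (b).

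For (c), let $d\in I(L,G)$. The homomorphism $M\rtimes G\to L\rtimes G$ given by $(a,g)\mapsto(ma,g)$ induces a $G$-linear chain map $C(M)\to C(L)$. The composite
$$C(M)\to C(L)\to\Lambda^*L\to\Lambda^*M$$
induces multiplication by $dm^j$ in degree $j$. Multiplying its degree-$j$ component by $m^{n-j}$ proves (c).

For (d), first let $j<n$. The $j$-th cup power of the cocycle $f_1(a,g)=a$ has values in $\Lambda^jM$. By (A), it induces multiplication by $j!$, up to a sign depending on conventions, and $j!$ divides $(n-1)!$.

In degree $n$, it suffices to find a class in $H^n(\Gamma,\Lambda^nM)$ that restricts to the identity in $H^n(M,\Lambda^nM)=\operatorname{End}(\Lambda^nM)$. Let $W=\mathbb Z[\Gamma/G]\otimes\Lambda^nM$, and let $\varepsilon\colon W\to\Lambda^nM$ be the $\Gamma$-linear augmentation. As a $\mathbb ZM$-module, $W$ is free of rank one. Poincaré duality for the torus gives a natural isomorphism $H^i(M,-)\cong H_{n-i}(M,-)$. Hence $H^i(M,W)=0$ for $i\ne n$, and the $G$-linear map
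$$\varepsilon_*\colon H^n(M,W)\to H^n(M,\Lambda^nM)$$
is an isomorphism. The Lyndon–Hochschild–Serre spectral sequence with coefficients in $W$ has a single row, so restriction gives $H^n(\Gamma,W)\cong H^n(M,W)^G$. The invariant class $\varepsilon_*^{-1}(\mathrm{id})$ therefore extends to $\Gamma$, and applying $\varepsilon_*$ to the extension gives the required class. This proves (d).

Now let $p$ divide $|G|$, and write $M\otimes\mathbb Z_{(p)}=\bigoplus_t N_t$ over a Sylow $p$-subgroup $P$, with each $N_t$ nonzero of rank at most $p$. The $P$-lattice $L=\bigoplus_t(M\cap N_t)$ has finite index prime to $p$ in $M$. By (d) and (a), $I(L,P)$ contains an integer prime to $p$. By (c) and (b), so does $I(M,G)$.

Over the trivial subgroup, $M$ is a sum of lattices of rank one, so (d), (a) and (b) give $|G|\in I(M,G)$. Thus no prime divides every element of $I(M,G)$, and $1\in I(M,G)$. ∎

## References

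Theorem numbers refer to the arXiv versions where these are listed.

[AGPP] A. Adem, J. Ge, J. Pan and N. Petrosyan, *Compatible actions and cohomology of crystallographic groups*, J. Algebra 320 (2008), 341–353. arXiv:0704.1823.

[AP] A. Adem and J. Pan, *Toroidal orbifolds, gerbes and group cohomology*, Trans. Amer. Math. Soc. 358 (2006), 3969–3983. arXiv:math/0406130.

[B] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[CV] L. S. Charlap and A. T. Vasquez, *Characteristic classes for modules over groups. I*, Trans. Amer. Math. Soc. 137 (1969), 533–549.

[Del] P. Deligne, *Théorème de Lefschetz et critères de dégénérescence de suites spectrales*, Publ. Math. IHÉS 35 (1968), 107–126.

[Dem] J. Demeio, *The Brauer group of tori*, arXiv:2410.20616.

[G] K. Gomi, *Twists on the torus equivariant under the 2-dimensional crystallographic point groups*, SIGMA 13 (2017), 014. arXiv:1509.09194.

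[LL] M. Langer and W. Lück, *On the group cohomology of the semi-direct product $\mathbb Z^n\rtimes_\rho\mathbb Z/m$ and a conjecture of Adem–Ge–Pan–Petrosyan*, J. Pure Appl. Algebra 216 (2012), 1318–1339. arXiv:1105.4772.

[P] N. Petrosyan, *Cohomology of split group extensions and characteristic classes*, J. Algebra 321 (2009), 2916–2925. arXiv:0707.3526.

[PS] A. Petrov and A. Skorobogatov, *On spectral sequences for semiabelian varieties over non-closed fields*, arXiv:2411.15353.

[R] I. Reiner, *Integral representations of cyclic groups of prime order*, Proc. Amer. Math. Soc. 8 (1957), 142–146.

[S] C.-H. Sah, *Cohomology of split group extensions*, J. Algebra 29 (1974), 255–302.
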